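\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\DD{{\mathbb D}}

\title{\bf A short proof of the boundedness criterion for operators on the weighted $\lambda$-Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Li and Wei characterized the bounded operators from a weighted Bergman space $A^p_{\lambda,w}(\DD)$ of $\lambda$-analytic functions into a Banach space by the growth of one vector-valued function, for $2\lambda/(2\lambda+1)\le p\le1$. We derive both directions of their theorem from a single estimate of the reproducing kernel, and we prove that estimate by bending the path of integration in a beta integral. Neither the theory of $\lambda$-Hardy spaces nor derivatives of the $\lambda$-Cauchy kernel are needed. The hypotheses on the weight are unchanged, and the proof covers all $0<p\le1$.

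\vskip .2in
\noindent
{\bf 2020 MS Classification:} 30H20, 47B91 (Primary), 30G30 (Secondary)
\end{abstract}

\section{Introduction}

Fix $\lambda\ge0$. The $\lambda$-analytic functions on the unit disk $\DD$ are the $C^2$ solutions of the Dunkl equation
\[
D_{\bar z}f(z):=\partial_{\bar z}f(z)-\lambda\frac{f(z)-f(\bar z)}{z-\bar z}=0.
\]
The part of the powers $z^n$ is played by the polynomials
\begin{equation}\label{phi}
\phi_n(z)=\epsilon_n\sum_{j=0}^n\frac{(\lambda)_j(\lambda+1)_{n-j}}{j!\,(n-j)!}\,\bar z^jz^{n-j},
\qquad \epsilon_n=\sqrt{\frac{n!}{(2\lambda+1)_n}},
\end{equation}
and that of area measure by the probability measure $d\sigma_\lambda(z)=c_\lambda|y|^{2\lambda}dx\,dy$ on $\DD$, where $z=x+iy$.

By a weight we mean, as in \cite{LW2}, an integrable function $w:[0,1)\to(0,\infty)$. The space $A^p_{\lambda,w}(\DD)$ is formed by the $\lambda$-analytic functions with
\[
\|f\|_{A^p_{\lambda,w}}^p=\int_\DD|f(z)|^pw(|z|)\,d\sigma_\lambda(z)<\infty.
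\]
Put $\widehat w(r)=\int_r^1w(s)\,ds$. Two conditions on $w$ will occur: the Dini condition
\begin{equation}\label{W1}
\widehat w(r)\lesssim(1-r)w(r),\qquad 0<r<1,
\end{equation}
and, for a given $q>0$,
\begin{equation}\label{W2}
\int_0^r\frac{w(s)}{(1-s)^q}\,ds\lesssim\frac{\widehat w(r)}{(1-r)^q},\qquad 0<r<1.
\end{equation}

For ordinary analytic functions and $0<p\le1$, Blasco \cite{Bla} showed that the boundedness of an operator on a weighted Bergman space can be tested on a reproducing kernel. Li and Wei \cite[Theorems 4.1--4.3]{LW2} obtained such a criterion on $A^p_{\lambda,w}(\DD)$ for $p_0\le p\le1$, where $p_0=2\lambda/(2\lambda+1)$. Their proof of sufficiency rests on the Hardy space theory of \cite{LL,LW1}, in particular on $\lambda$-harmonic majorization, which is the source of the index $p_0$. It also uses Poisson kernel bounds and interpolation \cite[Sections 3 and 5]{LW2}. Their proof of necessity requires estimates for the radial derivatives of all orders of the $\lambda$-Cauchy kernel, followed by a fractional integration \cite[Sections 6 and 7]{LW2}. We know of no other proof; the recent paper \cite{WQLN} on the $\lambda$-Bloch space takes its kernel estimates from \cite{LW2}.

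We keep the scheme of Blasco and of Li and Wei, which is to apply the operator to the kernel and to recover it from the result by integration. Both technical parts are replaced. The kernel is written as a double integral of one hypergeometric function of one variable. Once the paths of integration are bent into the disk, taking absolute values gives the required bound, for integer and fractional indices alike. Necessity follows by integrating this bound. Sufficiency follows from a pointwise estimate, which we extract from the same bound by absorbing a weighted supremum. This last device is classical: it is the one used to prove the sub-mean value inequality of Hardy--Littlewood and Fefferman--Stein for $|u|^p$, $u$ harmonic (see \cite{FS,Pav}). It works for every $p>0$, so the index $p_0$ disappears.

Section 2 collects notation and the two facts on $\lambda$-analytic functions that we quote. In Section 3 the main theorems are stated and reduced to two lemmas, which are proved in Sections 4 and 5. The constants implied by $\lesssim$ and $\asymp$ depend at most on $w$ and on the parameters $\lambda,p,q,\alpha,\delta$.

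\section{Preliminaries on the $\lambda$-analytic functions}

Let $dm_\lambda(\theta)$ be the probability measure on $[-\pi,\pi]$ proportional to $|\sin\theta|^{2\lambda}d\theta$, so that $d\sigma_\lambda=(2\lambda+2)r^{2\lambda+1}dr\,dm_\lambda(\theta)$.

\begin{proposition}[{\cite{Dun1}; \cite[Proposition 2.2 and Theorem 3.7]{LL}}]\label{basic}
{\rm(i)} The $\phi_n$ are $\lambda$-analytic, and the functions $\phi_n(e^{i\theta})$, $n\ge0$, are orthonormal in $L^2(dm_\lambda)$.

{\rm(ii)} Every $\lambda$-analytic function on $\DD$ has an expansion $\sum c_n\phi_n$ with $\sum|c_n|r^n<\infty$ for all $0\le r<1$.
\end{proposition}

The coefficients of $\phi_n$ in (\ref{phi}) are nonnegative and have sum $\epsilon_n^{-1}$. Hence
\begin{equation}\label{phibound}
\phi_n(\bar z)=\overline{\phi_n(z)},\qquad
|\phi_n(z)|\le\phi_n(|z|)=\epsilon_n^{-1}|z|^n\asymp(n+1)^\lambda|z|^n.
\end{equation}
A series $\sum a_n\phi_n(z)$ with coefficients in a Banach space $X$ is called an $X$-valued $\lambda$-analytic function if it converges at every $z\in\DD$. By (\ref{phibound}) this is equivalent to $\sum\|a_n\|_Xr^n<\infty$ for all $0\le r<1$. The series and its termwise derivatives then converge locally uniformly, and the sum is annihilated by $D_{\bar z}$.

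For $\alpha>-1$, the $(\lambda,\alpha)$-Bergman kernel is
\[
K_{\lambda,\alpha}(z,\zeta)=\sum_{n=0}^\infty\tau_n\phi_n(z)\phi_n(\zeta),
\qquad \tau_n=\frac{(\lambda+\alpha+2)_n}{(\lambda+1)_n}\asymp(n+1)^{\alpha+1}.
\]
For fixed $z\in\DD$ the series converges uniformly in $\zeta\in\DD$. Let $d\nu_\alpha$ be the probability measure proportional to $(1-|z|^2)^\alpha d\sigma_\lambda$. Then
\begin{equation}\label{moment}
\int_\DD|z|^{2n}\,d\nu_\alpha(z)=\frac{B(n+\lambda+1,\alpha+1)}{B(\lambda+1,\alpha+1)}=\frac1{\tau_n}.
\end{equation}
If $f$ is $\lambda$-analytic and $0<R<1$, termwise integration using Proposition \ref{basic} and (\ref{moment}) gives
\begin{equation}\label{reproduce}
f(Rz)=\int_\DD f(R\zeta)K_{\lambda,\alpha}(z,\bar\zeta)\,d\nu_\alpha(\zeta),\qquad z\in\DD.
\end{equation}

For points $z=x+iy$ and $\zeta=\xi+i\eta$ of $\DD$ we always write
\[
d=d(z,\zeta)=\min\{|1-z\zeta|,\,|1-z\bar\zeta|\},\qquad \rho(z)=1-|z|+|y|.
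\]
The identity $|1-z\bar\zeta|^2=|z-\zeta|^2+(1-|z|^2)(1-|\zeta|^2)$ shows that $d\ge\bigl||y|-|\eta|\bigr|$ and that $|1-z^2|^2=4y^2+(1-|z|^2)^2$. Also $d\ge1-|z\zeta|$. Therefore
\begin{equation}\label{geom}
d\ge\max\{1-|z|,\,1-|\zeta|\},\qquad d+|y|\asymp d+|\eta|,\qquad |1-z^2|\asymp\rho(z).
\end{equation}

\section{Operators from $A^p_{\lambda,w}(\DD)$ into a Banach space}

\subsection{The main theorems and two lemmas}

Let $0<p\le1$, $q>0$ and $0<\delta<1$. When $p=1$, the theorems also allow $\delta=1$. Set
\begin{equation}\label{alpha}
\alpha=\frac{q+2\lambda+1}{p}-2\lambda-2,\qquad\text{so that}\qquad(\alpha+2)p=q+1+2\lambda(1-p)
\end{equation}
and $\alpha>-1$. Given a linear map $T$ from the span of the $\phi_n$ into a Banach space $X$, form the series
\[
F_{\lambda,\alpha}(z)=\sum_{n=0}^\infty\tau_n\phi_n(z)\,T\phi_n.
\]
The growth condition in question is that, for some constant $A\ge0$,
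\begin{equation}\label{growth}
\|F_{\lambda,\alpha}(z)\|_X^p\le A^p\,\frac{|1-z^2|^{2\lambda(1-p)}}{(1-|z|)^{(\alpha+2)p-1}}\,\widehat w(|z|^\delta),\qquad z\in\DD.
\end{equation}

\begin{theorem}\label{suff}
Assume (\ref{W1}). If $F_{\lambda,\alpha}$ is an $X$-valued $\lambda$-analytic function obeying (\ref{growth}), then $T$ extends to an operator $A^p_{\lambda,w}(\DD)\to X$ of norm $\lesssim A$.
\end{theorem}

\begin{theorem}\label{nec}
Assume (\ref{W2}). If $T$ extends to a bounded operator $\widetilde T:A^p_{\lambda,w}(\DD)\to X$, then $F_{\lambda,\alpha}$ is an $X$-valued $\lambda$-analytic function obeying (\ref{growth}) with $A\lesssim\|\widetilde T\|$.
\end{theorem}

Together they give the criterion.

\begin{theorem}\label{main}
Assume (\ref{W1}) and (\ref{W2}). Then $T$ has a bounded extension $A^p_{\lambda,w}(\DD)\to X$ if and only if $F_{\lambda,\alpha}$ is an $X$-valued $\lambda$-analytic function obeying (\ref{growth}) for some $A$.
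\end{theorem}

\noindent{\bf Remark.} For $p\ge p_0$ and $\delta=1/2$ these are Theorems 4.1--4.3 of \cite{LW2}, and the other values of $\delta$ are those of the remark that follows them there. Our extension is given by an explicit integral, so we use neither the density of polynomials in $A^p_{\lambda,w}(\DD)$ nor the completeness of this space.

\medskip
The proofs depend on the following two lemmas.

\begin{lemma}\label{kernel}
For every $\alpha>-1$,
\[
|K_{\lambda,\alpha}(z,\zeta)|\lesssim\frac1{d^{\alpha+2}(d+|\eta|)^{2\lambda}},\qquad z,\zeta\in\DD.
\]
\end{lemma}

\begin{lemma}\label{point}
Let $0<p\le1$ and $0<\delta<1$, and assume (\ref{W1}). Then all $f\in A^p_{\lambda,w}(\DD)$ and $z\in\DD$ satisfy
\[
|f(z)|^p\,W(z)\lesssim\|f\|_{A^p_{\lambda,w}}^p,\qquad\text{where}\quad W(z)=(1-|z|)\,\rho(z)^{2\lambda}\,\widehat w(|z|^\delta).
\]
\end{lemma}

Lemma \ref{kernel} is a slightly weaker form of \cite[Theorem 7.4]{LW2}. For $p\ge p_0$ and $\delta=1/2$, Lemma \ref{point} is contained in \cite[Theorem 3.4]{LW2}. We prove both directly, in Sections 4 and 5 respectively.

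\subsection{Proofs of Theorems \ref{suff} and \ref{nec}}

\begin{proof}[Proof of Theorem \ref{suff}]
By (\ref{growth}), (\ref{geom}), the inequality $\widehat w(|z|^\delta)\le\widehat w(|z|)$ and (\ref{W1}), we have for $z\ne0$
\[
\|F_{\lambda,\alpha}(\bar z)\|_X(1-|z|^2)^\alpha
\lesssim A\,W(z)^{1/p-1}\,\frac{\widehat w(|z|^\delta)}{1-|z|}
\lesssim A\,W(z)^{1/p-1}\,w(|z|).
\]
For $f\in A^p_{\lambda,w}(\DD)$ we also have
\[
|f|\,W^{1/p-1}=|f|^p\,(|f|^pW)^{1/p-1}\lesssim|f|^p\,\|f\|_{A^p_{\lambda,w}}^{1-p},
\]
trivially if $p=1$ and by Lemma \ref{point} if $p<1$. Hence the Bochner integral
\[
\widetilde Tf=\int_\DD f(z)F_{\lambda,\alpha}(\bar z)\,d\nu_\alpha(z)
\]
exists, and $\|\widetilde Tf\|_X\lesssim A\|f\|_{A^p_{\lambda,w}}$. The series for $F_{\lambda,\alpha}$ converges uniformly on each circle $|z|=r<1$, so
\[
\int_{-\pi}^\pi\phi_n(re^{i\theta})F_{\lambda,\alpha}(re^{-i\theta})\,dm_\lambda(\theta)=\tau_nr^{2n}\,T\phi_n.
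\]
Integrating in $r$ and using (\ref{moment}), we get $\widetilde T\phi_n=T\phi_n$. Thus $\widetilde T$ extends $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Fix $z\in\DD$ and put $r=|z|$. The series for $K_{\lambda,\alpha}(z,\cdot)$ converges uniformly on $\DD$ to a bounded $\lambda$-analytic function, and hence converges in $A^p_{\lambda,w}(\DD)$. Applying $\widetilde T$, we see that the series $F_{\lambda,\alpha}(z)$ converges to $\widetilde T\bigl(K_{\lambda,\alpha}(z,\cdot)\bigr)$. It remains to estimate the norm of the kernel.

By (\ref{geom}), $d+|\eta|\asymp d+|y|\le\rho(z)\,d/(1-r)$. So Lemma \ref{kernel} and (\ref{alpha}) give
\[
|K_{\lambda,\alpha}(z,\zeta)|^p|\eta|^{2\lambda}
\lesssim\frac{(d+|\eta|)^{2\lambda(1-p)}}{d^{(\alpha+2)p}}
\lesssim\Bigl(\frac{\rho(z)}{1-r}\Bigr)^{2\lambda(1-p)}\frac1{d^{q+1}}.
\]
Now $d^{-q-1}\le|1-z\zeta|^{-q-1}+|1-z\bar\zeta|^{-q-1}$, and $|1-te^{i\varphi}|\asymp1-t+|\varphi|$ for $0\le t<1$ and $|\varphi|\le\pi$. Thus $\int_{-\pi}^\pi d(z,se^{i\varphi})^{-q-1}\,d\varphi\lesssim(1-rs)^{-q}$, and
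\[
\|K_{\lambda,\alpha}(z,\cdot)\|_{A^p_{\lambda,w}}^p
\lesssim\Bigl(\frac{\rho(z)}{1-r}\Bigr)^{2\lambda(1-p)}\int_0^1\frac{w(s)}{(1-rs)^q}\,ds.
\]
By (\ref{W2}) and $1-r^\delta\asymp1-r$, the last integral is at most
\[
\int_0^{r^\delta}\frac{w(s)}{(1-s)^q}\,ds+\frac{\widehat w(r^\delta)}{(1-r)^q}\lesssim\frac{\widehat w(r^\delta)}{(1-r)^q}.
\]
In view of (\ref{geom}) and (\ref{alpha}), this proves (\ref{growth}) with $A\lesssim\|\widetilde T\|$.
\end{proof}

\section{An estimate of the kernel $K_{\lambda,\alpha}(z,\zeta)$}

\begin{proof}[Proof of Lemma \ref{kernel}]
Put $\gamma=\lambda+1+\alpha/2>\lambda$ and
\[
G(v)=\sum_{n=0}^\infty\tau_n\epsilon_n^{-2}v^n={}_2F_1(\lambda+\alpha+2,\,2\lambda+1;\,\lambda+1;\,v),\qquad v\in\DD.
\]
Euler's transformation ${}_2F_1(a,b;c;v)=(1-v)^{c-a-b}\,{}_2F_1(c-a,c-b;c;v)$ (see \cite[2.1(23)]{Er}) gives
\[
G(v)=(1-v)^{-2\gamma}\,{}_2F_1(-\alpha-1,\,-\lambda;\,\lambda+1;\,v).
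\]
The Taylor coefficients of the last factor are $O(n^{-2\gamma-1})$, hence summable. Therefore
\begin{equation}\label{G}
|G(v)|\lesssim|1-v|^{-2\gamma},\qquad v\in\DD.
\end{equation}
If $\lambda=0$, then $K_{\lambda,\alpha}(z,\zeta)=G(z\zeta)$ and we are done.

Let $\lambda>0$. We start from
\begin{equation}\label{beta}
\epsilon_n\phi_n(z)=\frac{1}{4^\lambda B(\lambda+1,\lambda)}\int_{-1}^1(x+iyu)^n(1+u)^\lambda(1-u)^{\lambda-1}\,du.
\end{equation}
This is Dunkl's intertwining formula (\cite{Dun2}, \cite[(29)]{LL}). To check it, put $u=2s-1$, expand $(x+iyu)^n=(sz+(1-s)\bar z)^n$ by the binomial theorem, and compare with (\ref{phi}).

The integrand in (\ref{beta}) is holomorphic in the strip $|\operatorname{Re}u|<1$, and it is $O(|1\mp u|^{\lambda-1})$ near $\pm1$. By Cauchy's theorem we may replace $[-1,1]$ with the broken line from $-1$ through $ia$ to $1$, where $a=x\operatorname{sgn}y$. Its two segments are
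\[
u=\pm(1-t)+iat,\qquad 0\le t\le1.
\]
On each of them, one of the numbers $|1-u|$, $|1+u|$ is $t\sqrt{1+a^2}$ and the other lies in $[1,2]$, while $x+iyu$ equals
\[
z_t^\pm:=(1-t)(x\pm iy)+t(1-|y|)x.
\]
So there are functions $h_z^\pm$, independent of $n$, such that
\begin{equation}\label{bent}
\epsilon_n\phi_n(z)=\sum_\pm\int_0^1(z_t^\pm)^n\,h_z^\pm(t)\,dt,\qquad|h_z^\pm(t)|\lesssim t^{\lambda-1}.
\end{equation}
Here $z_0^+=z$ and $z_0^-=\bar z$, and the definition of $z_t^\pm$ gives
\begin{equation}\label{inward}
|z_t^\pm|\le(1-t|y|)\,|z|,\qquad|z_t^\pm-z_0^\pm|\le2t|y|.
\end{equation}
This is what the bending achieves: the new paths move inward nontangentially, whereas the chord from $\bar z$ to $z$ is almost tangent to the circle when $z$ is near $\pm1$.

Apply (\ref{bent}) to both $z$ and $\zeta$. Since $|z_s^\pm\zeta_t^\pm|\le|z\zeta|<1$, we may sum under the integral signs to obtain
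\begin{equation}\label{double}
K_{\lambda,\alpha}(z,\zeta)=\sum_{\pm,\pm}\int_0^1\!\!\int_0^1G(z_s^\pm\zeta_t^\pm)\,h_z^\pm(s)\,h_\zeta^\pm(t)\,ds\,dt,
\end{equation}
the signs for $z$ and for $\zeta$ being chosen independently. For any choice of signs, let $E=|1-z_s^\pm\zeta_t^\pm|$. The two inequalities in (\ref{inward}) give, in turn,
\[
E\ge\max\{s|y|,\,t|\eta|\},\qquad
d\le|1-z_0^\pm\zeta_0^\pm|\le E+2s|y|+2t|\eta|\le5E.
\]
With $L=d+|\eta|\asymp d+|y|$, it follows that $E\gtrsim d+sL$ and $E\gtrsim d+tL$. Hence (\ref{G}) and (\ref{double}) yield
\[
|K_{\lambda,\alpha}(z,\zeta)|\lesssim\Bigl(\int_0^\infty\frac{t^{\lambda-1}}{(d+tL)^\gamma}\,dt\Bigr)^2
=\frac{B(\lambda,\gamma-\lambda)^2}{d^{\alpha+2}L^{2\lambda}}.\qedhere
\]
\end{proof}

\section{Point evaluation in $A^p_{\lambda,w}(\DD)$}

\begin{proof}[Proof of Lemma \ref{point}]
Let $1/2\le R<1$; no implied constant below depends on $R$. Put
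\[
\Omega(z)=\frac{(1-|z|)^2\rho(z)^{2\lambda}}{1-R|z|},\qquad
M=\sup_{z\in\DD}\Omega(z)|f(Rz)|^p<\infty.
\]
For $z,\zeta\in\DD$ let $Q=d/(1-|\zeta|)\ge1$. Then
\[
1-|z|\le Q(1-|\zeta|),\qquad
\rho(z)\lesssim d+|\eta|\le Q\rho(\zeta),\qquad
\frac{1-|z|}{1-R|z|}\le Q\,\frac{1-|\zeta|}{1-R|\zeta|}.
\]
The first two estimates come from (\ref{geom}). The third follows from the first, because $(1-Rr)/(1-r)=R+(1-R)/(1-r)$. Consequently $\Omega(z)\lesssim Q^{2\lambda+2}\Omega(\zeta)$.

Choose $\beta\ge0$ with $\beta+2=(2\lambda+2)/p$. Since $d+|\eta|\ge\rho(\zeta)$, Lemma \ref{kernel} gives
\[
|K_{\lambda,\beta}(z,\bar\zeta)|(1-|\zeta|^2)^\beta
\lesssim\frac{Q^{-\beta-2}}{\Omega(\zeta)(1-R|\zeta|)}
\lesssim\frac{\Omega(\zeta)^{1/p-1}}{\Omega(z)^{1/p}(1-R|\zeta|)}.
\]
We insert this in the reproducing formula (\ref{reproduce}) of index $\beta$ and find
\[
\Omega(z)^{1/p}|f(Rz)|
\lesssim\int_\DD\frac{\Omega(\zeta)^{1/p-1}|f(R\zeta)|}{1-R|\zeta|}\,d\sigma_\lambda(\zeta)
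\le M^{1/p-1}\int_\DD\frac{|f(R\zeta)|^p}{1-R|\zeta|}\,d\sigma_\lambda(\zeta).
\]
The supremum of the left side over $z$ is $M^{1/p}$. As $M$ is finite, we conclude, after a change of variable, that
\begin{equation}\label{M}
M\lesssim R^{-2\lambda-2}\int_{|\zeta|<R}\frac{|f(\zeta)|^p}{1-|\zeta|}\,d\sigma_\lambda(\zeta)
\lesssim\frac{\|f\|_{A^p_{\lambda,w}}^p}{\widehat w(R)}.
\end{equation}
In the last step we used (\ref{W1}) in the form $\widehat w(R)\le\widehat w(s)\lesssim(1-s)w(s)$ for $0<s<R$.

Finally, given $z\in\DD$, take $r=\max\{|z|,1/2\}$ and $R=r^\delta$. Then $1-|z/R|\ge1-r^{1-\delta}\gtrsim1-|z|$, and so
\[
M\ge\Omega(z/R)\,|f(z)|^p\gtrsim(1-|z|)\,\rho(z)^{2\lambda}\,|f(z)|^p.
\]
Moreover $\widehat w(|z|^\delta)\lesssim\widehat w(R)$: the two are equal if $|z|\ge1/2$, and otherwise their ratio is at most $\widehat w(0)/\widehat w(2^{-\delta})$. The lemma now follows from (\ref{M}).
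\end{proof}

\end{document}
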